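\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathpazo}
\usepackage[colorlinks=true, breaklinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}_0}
\newcommand{\KK}{\mathcal{K}}

\begin{document}
\title[Gaussian stochastic volatility models: A short proof]{Gaussian stochastic volatility models: A short proof of the sample path large deviation principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gulisashvili's sample path large deviation principle for the log-price in a time-inhomogeneous, possibly super rough, Gaussian stochastic volatility model. Outside an event of sufficiently small probability, the log-price is shown to be close to a continuous function of finitely many independent normal variables. Both large deviation bounds then follow from the normal density. The proof uses two classical tail inequalities, and it needs no time discretization, change of measure, or previously known large deviation principle. We assume only that the coefficients and the paths of the volatility process are continuous.
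\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}
This paper contains a new proof of the main theorem of Gulisashvili's article \cite{G21}. The theorem concerns an asset whose price evolves according to
\begin{equation}
dS_t=S_t\,b(t,\widehat{B}_t)\,dt+S_t\,\sigma(t,\widehat{B}_t)(\bar{\rho}\,dW_t+\rho\,dB_t),\quad S_0=s_0>0,\quad 0\le t\le T.
\label{E:model}
\end{equation}
Here $W$ and $B$ are independent standard Brownian motions on a probability space $(\Omega,\mathcal{F},\PP)$, equipped with their augmented filtration, $\rho\in[-1,1]$, and $\bar{\rho}=\sqrt{1-\rho^2}$. The volatility process $\widehat{B}$ is a Gaussian Volterra process driven by $B$. Theorem 4.2 of \cite{G21} is a sample path large deviation principle (LDP) for a small-noise version of $\log S$. It puts no growth restriction on $b$ or $\sigma$, and it allows $\sigma$ to vanish. It also covers super rough models, in which the paths of $\widehat{B}$ satisfy no H\"{o}lder condition.

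The theorem has several predecessors. Forde and Zhang \cite{FZ} treated the terminal log-price when $\widehat{B}$ is fractional Brownian motion and $\sigma$ is H\"{o}lder continuous. Kernels with an $L^2$-modulus of continuity of power type were studied by Gulisashvili \cite{G18,G20} and by Cellupica and Pacchiarotti \cite{CP}. The common obstacle is that the It\^{o} integral is not a continuous function of the triple $(W,B,\widehat{B})$. The proof in \cite{G21} overcomes it in stages. It builds an abstract Wiener space for the triple, applies the LDP for Gaussian measures, and deduces an estimate for the increments of $\widehat{B}$. It then shows by a stopping argument that Euler sums are exponentially good approximations, and concludes with the extended contraction principle.

Other methods are available for such models. Jacquier, Pakkanen, and Stone \cite{JPS} handle the rough Bergomi model by combining the LDP for Gaussian measures with Garcia's LDP for stochastic integrals \cite{Ga}, and Takano \cite{Ta} develops this method in H\"{o}lder spaces. On that route, the obstacle just described is passed on to the general theorem about stochastic integrals. The weak convergence method, which rests on the Bou\'{e}--Dupuis variational formula \cite{BD}, is applied to Volterra systems by Jacquier and Pannier \cite{JP}. It is also used in Gulisashvili's multivariate generalization \cite{G22} of the theorem considered here. For smooth $\sigma$, one can instead restore continuity by means of regularity structures \cite{BFGMS} or partial rough paths \cite{FT}.

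Our proof uses none of this theory. Its probabilistic inputs are the tail bound for the maximum of a Gaussian process and the exponential inequality for continuous local martingales. Estimates of both kinds already serve as auxiliary tools in \cite{G21}, and we show that they suffice on their own. The idea is to freeze the volatility process at one of finitely many deterministic paths. This turns the It\^{o} integral into a Wiener integral, and the finitely many Gaussian processes so obtained are all approximated by a single finite-dimensional projection of the noise. The classical sources of these two devices are given in Remark \ref{R:credit}.

The paper is arranged as follows. Section \ref{S:models} describes the models. In Section \ref{S:ldp}, we state the LDP (Theorem \ref{T:main}) and explain the plan of the argument. Section \ref{S:proof} contains the complete proof.

\section{Gaussian Models with Continuous Volatility}\label{S:models}
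We begin with the volatility process and the standing assumptions.
\begin{definition}\label{D:kernel}
A Volterra kernel is a Borel function $K:[0,T]^2\to\RR$ such that $K(t,s)=0$ for $s>t$, and $K(t,\cdot)\in L^2[0,T]$ for every $t$. The associated volatility process is $\widehat{B}_t=\int_0^tK(t,s)\,dB_s$, $t\in[0,T]$.
\end{definition}

\noindent\underline{Assumption 1:} The process $\widehat{B}$ has a modification with continuous paths. We always work with this modification.

\medskip
\noindent\underline{Assumption 2:} The functions $b,\sigma:[0,T]\times\RR\to\RR$ are continuous.

\begin{remark}\label{R:assumptions}
Every model of \cite{G21} satisfies both assumptions. There, $|\rho|<1$, and $b$ and $\sigma$ admit a local modulus of continuity, so they are continuous. The kernel is such that the function $\eta(\tau)=\sup_{|t-s|\le\tau}\|K(t,\cdot)-K(s,\cdot)\|_{L^2}$ satisfies
\[
\int^{\infty}\eta(1/u)\,(\log u)^{-1/2}\,\frac{du}{u}<\infty.
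\]
This is Fernique's classical sufficient condition for Assumption 1 (see \cite{Fe,Du}). The nondegeneracy conditions placed on $K$ and $\sigma$ in \cite{G21} will not be needed.
\end{remark}

The small-noise model is obtained from (\ref{E:model}) by multiplying $W$, $B$, and $\widehat{B}$ by $\sqrt{\eps}$, where $0<\eps\le1$. Put $x_0=\log s_0$, and let $U=\bar{\rho}W+\rho B$, which is a standard Brownian motion. The log-price in the small-noise model is
\begin{equation}
\begin{split}
X^{(\eps)}_t=x_0&+\int_0^tb(s,\sqrt{\eps}\widehat{B}_s)\,ds-\frac{\eps}{2}\int_0^t\sigma(s,\sqrt{\eps}\widehat{B}_s)^2\,ds\\
&+\sqrt{\eps}\int_0^t\sigma(s,\sqrt{\eps}\widehat{B}_s)\,dU_s.
\end{split}
\label{E:X}
\end{equation}

\section{The Sample Path Large Deviation Principle}\label{S:ldp}
Let $\CC$ be the space of continuous real functions on $[0,T]$ that vanish at $0$. (The statement and the proof below are unchanged if $\CC$ is replaced by $C[0,T]$.) The supremum norm is written $\|\cdot\|$. Let $\mathbb{H}_0^1$ consist of the absolutely continuous functions $f$ with $f(0)=0$ and $\dot{f}\in L^2[0,T]$. For such an $f$, put $\widehat{f}(t)=\int_0^tK(t,s)\dot{f}(s)\,ds$.

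For $g\in\CC$, define
\begin{equation}
\widehat{Q}_T(g)=\inf\left\{\frac12\int_0^T\dot{l}(s)^2\,ds+\frac12\int_0^T\dot{f}(s)^2\,ds\right\},
\label{E:Q}
\end{equation}
where the infimum runs over all $l,f\in\mathbb{H}_0^1$ such that
\begin{equation}
g(t)=\int_0^tb(s,\widehat{f}(s))\,ds+\int_0^t\sigma(s,\widehat{f}(s))\big(\bar{\rho}\dot{l}(s)+\rho\dot{f}(s)\big)\,ds,\quad t\in[0,T].
\label{E:skeleton}
\end{equation}
As usual, $\inf\emptyset=\infty$. By Remark \ref{R:assumptions}, the following statement contains Theorem 4.2 of \cite{G21}.

\begin{theorem}\label{T:main}
Let Assumptions 1 and 2 hold. Then $X^{(\eps)}-x_0$ satisfies the LDP in $\CC$ with speed $\eps^{-1}$ and good rate function $\widehat{Q}_T$. That is, the sets $\{\widehat{Q}_T\le c\}$, $0\le c<\infty$, are compact, and for each Borel set $\mathcal{A}\subset\CC$, with interior $\mathcal{A}^{\circ}$ and closure $\bar{\mathcal{A}}$,
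\begin{align}
\limsup_{\eps\downarrow0}\eps\log\PP(X^{(\eps)}-x_0\in\mathcal{A})&\le-\inf_{g\in\bar{\mathcal{A}}}\widehat{Q}_T(g),\label{E:upper}\\
\liminf_{\eps\downarrow0}\eps\log\PP(X^{(\eps)}-x_0\in\mathcal{A})&\ge-\inf_{g\in\mathcal{A}^{\circ}}\widehat{Q}_T(g).\label{E:lower}
\end{align}
\end{theorem}

Here is the plan of the proof. Denote the right-hand side of (\ref{E:skeleton}) by $\Gamma(h)(t)$, where $h=(\dot{l},\dot{f})$. Let $\xi$ be the projection of the white noise $(\dot{W},\dot{B})$ onto a large finite-dimensional space. Proposition \ref{P:key} says that $X^{(\eps)}-x_0$ is very unlikely to be far from $\Gamma(\sqrt{\eps}\xi)$ while $\sqrt{\eps}\xi$ lies in a given ball. Since $\xi$ is a standard normal vector, this one estimate gives both (\ref{E:upper}) and (\ref{E:lower}).

The volatility path generated by $\sqrt{\eps}\xi$ need not be adapted, so it cannot be placed inside an It\^{o} integral. However, it ranges over a compact set as $\sqrt{\eps}\xi$ ranges over the ball. We replace it by a nearby point of a fixed finite net of that set. The points of the net are deterministic, so they give legitimate integrands. Their number does not depend on $\eps$, so a union bound over them costs nothing on the logarithmic scale.

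\begin{remark}\label{R:credit}
Two classical ideas enter this plan. The first is to control an It\^{o} process near a deterministic path by the exponential martingale inequality, and to cover a compact level set by finitely many such neighborhoods. It comes from Azencott's treatment of the Freidlin--Wentzell estimates \cite{Az}. The second is finite-dimensional approximation followed by a chi-square bound, as in standard proofs of Schilder's theorem and its Gaussian extensions (see \cite[Chapter 3]{FW} and \cite[Section 8.4]{St}). Our contribution is to merge the two in Proposition \ref{P:key}. As a result, there is no need to prove an LDP for the noise and then transfer it to the log-price.
\end{remark}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}
Subsections \ref{SS:tails} and \ref{SS:rate} are preparatory. The main estimate is proved in Subsection \ref{SS:key}, and the two bounds are deduced from it in Subsection \ref{SS:bounds}.

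\subsection{Two Classical Tail Estimates}\label{SS:tails}
\begin{lemma}\label{L:tails}
Let $a>0$ and $v>0$.

\noindent{\rm(i)} If $G$ is a centered Gaussian process on $[0,T]$ with continuous paths, and $\EE G_t^2\le v$ for all $t$, then
\[
\limsup_{\eps\downarrow0}\eps\log\PP(\sqrt{\eps}\|G\|>a)\le-\frac{a^2}{2v}.
\]

\noindent{\rm(ii)} If $M$ is a continuous local martingale with $M_0=0$ and quadratic variation $[M]$, then
\[
\PP(\|M\|>a,\ [M]_T\le v)\le2e^{-a^2/(2v)}.
\]
\end{lemma}

\begin{proof}
The Borell--TIS inequality \cite[Theorem 2.1.1]{AT} states that $m=\EE\sup_tG_t$ is finite and that $\PP(\sup_tG_t>m+u)\le e^{-u^2/(2v)}$ for $u>0$. Applying it to $G$ and $-G$ with $u=a/\sqrt{\eps}-m$ gives (i).

For (ii), take $\lambda=a/v$. The positive supermartingale $\exp(\lambda M-\frac12\lambda^2[M])$ starts at $1$ and exceeds $e^{a^2/(2v)}$ at some time on the event $\{\sup_tM_t>a,\ [M]_T\le v\}$. By the maximal inequality, this event has probability at most $e^{-a^2/(2v)}$. The same argument applies to $-M$.
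\end{proof}

\subsection{The Rate Function}\label{SS:rate}
Let $H=L^2([0,T];\RR^2)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|_H$, and let $D_r=\{h\in H:\|h\|_H\le r\}$. For $h=(h^{(1)},h^{(2)})\in H$, put
\[
Z(h)=\int_0^Th^{(1)}\,dW+\int_0^Th^{(2)}\,dB.
\]
The variables $Z(h)$ are centered, jointly Gaussian, and linear in $h$, and $\EE Z(h)^2=\|h\|_H^2$.

For $y\in\CC$, write $b^y(s)=b(s,y(s))$ and $\sigma^y(s)=\sigma(s,y(s))$. Define elements of $H$ by
\[
k_t=(0,K(t,\cdot)),\qquad q_t^y=\mathbf{1}_{[0,t]}\,(\bar{\rho}\sigma^y,\rho\sigma^y).
\]
For deterministic $y,z\in\CC$, we have
\begin{equation}
\widehat{B}_t=Z(k_t),\qquad\int_0^t\sigma^y\,dU=Z(q_t^y),\qquad\|q_t^y-q_t^z\|_H\le\sqrt{T}\,\|\sigma^y-\sigma^z\|.
\label{E:basic}
\end{equation}

The curve $t\mapsto q_t^y$ is clearly continuous in $H$. So is $t\mapsto k_t$. Indeed, if $t_n\to t$, then the centered normal variables $\widehat{B}_{t_n}-\widehat{B}_t$ tend to $0$ almost surely, which forces their variances $\|k_{t_n}-k_t\|_H^2$ to tend to $0$. In particular, each of these curves has compact range.

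We may therefore define maps $\KK,\Gamma:H\to\CC$ by
\begin{equation}
(\KK h)(t)=\langle k_t,h\rangle,\qquad\Gamma(h)(t)=\int_0^tb^{\KK h}\,ds+\langle q_t^{\KK h},h\rangle.
\label{E:Gamma}
\end{equation}
If $h=(\dot{l},\dot{f})$, then $\KK h=\widehat{f}$, and (\ref{E:skeleton}) reads $g=\Gamma(h)$. Thus (\ref{E:Q}) becomes
\begin{equation}
\widehat{Q}_T(g)=\inf\left\{\tfrac12\|h\|_H^2:h\in H,\ \Gamma(h)=g\right\}.
\label{E:Q2}
\end{equation}

\begin{lemma}\label{L:compact}
The map $\Gamma$ is continuous. The sets $\KK(D_r)$, $\Gamma(D_r)$, and $\{\widehat{Q}_T\le c\}$ are compact in $\CC$ for all $r>0$ and $0\le c<\infty$.
\end{lemma}

\begin{proof}
Let $h_n\to h$ weakly in $H$. The sequence is bounded, so $\langle\cdot,h_n-h\rangle\to0$ uniformly on compact subsets of $H$. Hence $z_n=\KK h_n$ converges uniformly to $z=\KK h$. By (\ref{E:basic}) and (\ref{E:Gamma}),
\begin{align*}
\|\Gamma(h_n)-\Gamma(h)\|\le T\|b^{z_n}-b^z\|&+\sqrt{T}\,\|\sigma^{z_n}-\sigma^z\|\,\|h_n\|_H\\
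&+\sup_t|\langle q_t^z,h_n-h\rangle|.
\end{align*}
The first two terms tend to $0$ because $b$ and $\sigma$ are uniformly continuous on compact sets, and the third because $\{q_t^z:t\in[0,T]\}$ is compact. In particular, $\Gamma$ is continuous. Since $D_r$ is weakly sequentially compact, $\KK(D_r)$ and $\Gamma(D_r)$ are compact. Finally, by (\ref{E:Q2}), the set $\{\widehat{Q}_T\le c\}$ equals $\bigcap_{r>\sqrt{2c}}\Gamma(D_r)$.
\end{proof}

\subsection{Reduction to Finitely Many Normal Variables}\label{SS:key}
Let $V\ne\{0\}$ be a finite-dimensional subspace of $H$, with orthonormal basis $e_1,\dots,e_n$ and orthogonal projection $\Pi$. The random element
\[
\xi=\sum_{j=1}^nZ(e_j)\,e_j
\]
is a standard normal vector in $V$. For every $q\in H$,
\begin{equation}
Z(q)-\langle q,\xi\rangle=Z(q-\Pi q),\qquad\EE Z(q-\Pi q)^2=\operatorname{dist}(q,V)^2.
\label{E:residual}
\end{equation}

\begin{proposition}\label{P:key}
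Given $r>0$, $\delta>0$, and $h_0\in H$, one can choose $V$, containing $h_0$ and independent of $\eps$, so that the events
\[
E_{\eps}=\left\{\sqrt{\eps}\xi\in D_r,\ \|X^{(\eps)}-x_0-\Gamma(\sqrt{\eps}\xi)\|>4\delta\right\}
\]
satisfy $\displaystyle\limsup_{\eps\downarrow0}\eps\log\PP(E_{\eps})\le-2r^2$.
\end{proposition}

\begin{proof}
\emph{Step 1: The choice of $V$.} Put
\[
\kappa=\frac{\delta}{T+2r\sqrt{T}},\qquad L=1+\max_{y\in\KK(D_r)}\|y\|.
\]
Since $b$ and $\sigma$ are uniformly continuous on $[0,T]\times[-L,L]$, there is a number $0<\alpha\le\min(1,\delta)$ such that
\begin{equation}
\|y\|,\|z\|\le L,\ \ \|y-z\|\le2\alpha\quad\Longrightarrow\quad\|b^y-b^z\|\le\kappa,\ \ \|\sigma^y-\sigma^z\|\le\kappa.
\label{E:uc}
\end{equation}
Let $y_1,\dots,y_N\in\KK(D_r)$ be an $\alpha$-net of the compact set $\KK(D_r)$. The vectors $k_t$ and $q_t^{y_i}$, with $t\in[0,T]$ and $1\le i\le N$, form a compact subset of $H$. Take any finite-dimensional $V\ne\{0\}$ that contains $h_0$ and a finite $\alpha/(2r)$-net of this subset.

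\emph{Step 2: The exceptional events.} Put $Y=\sqrt{\eps}\widehat{B}$ and $G_t^0=\widehat{B}_t-\langle k_t,\xi\rangle$. For $1\le i\le N$, put
\[
G_t^i=\int_0^t\sigma^{y_i}\,dU-\langle q_t^{y_i},\xi\rangle,\qquad
M_t^i=\int_0^t(\sigma^Y-\sigma^{y_i})\,dU.
\]
By (\ref{E:basic}) and (\ref{E:residual}), $G^0,\dots,G^N$ are continuous centered Gaussian processes with variances at most $\alpha^2/(4r^2)$. They do not depend on $\eps$. Each $M^i$ is a continuous local martingale, since its integrand is continuous and adapted. Let
\[
F_{\eps}=\bigcup_{i=0}^N\left\{\sqrt{\eps}\|G^i\|>\alpha\right\}\ \cup\ \bigcup_{i=1}^N\left\{\sqrt{\eps}\|M^i\|>\delta,\ [M^i]_T\le T\kappa^2\right\}.
\]
Apply Lemma \ref{L:tails}(i) to the events in the first union. Since $T\kappa^2\le\delta^2/(4r^2)$, Lemma \ref{L:tails}(ii) bounds the probability of each event in the second union by $2e^{-2r^2/\eps}$. As $N$ is fixed, we obtain
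\[
\limsup_{\eps\downarrow0}\eps\log\PP(F_{\eps})\le-2r^2.
\]
It remains to show that $E_{\eps}\subset F_{\eps}$, up to a null set, when $\eps$ is small.

\emph{Step 3: A pathwise comparison.} Let $\eps$ be so small that $\eps T\sigma^2/2\le\delta$ on $[0,T]\times[-L,L]$. Write $h=\sqrt{\eps}\xi$ and $z=\KK h$. By (\ref{E:X}) and (\ref{E:Gamma}), almost surely, for all $t\in[0,T]$ and all $1\le i\le N$ simultaneously,
\begin{equation}
\begin{split}
X_t^{(\eps)}-x_0-\Gamma(h)(t)&=\int_0^t(b^Y-b^z)\,ds+\langle q_t^{y_i}-q_t^z,h\rangle\\
&\quad+\sqrt{\eps}G_t^i+\sqrt{\eps}M_t^i-\frac{\eps}{2}\int_0^t(\sigma^Y)^2\,ds.
\end{split}
\label{E:split}
\end{equation}
Fix an outcome outside $F_{\eps}$ for which (\ref{E:split}) holds and $h\in D_r$. Then $z\in\KK(D_r)$, so we can pick $i$ with $\|z-y_i\|\le\alpha$. Moreover, $\|Y-z\|=\sqrt{\eps}\|G^0\|\le\alpha$. The three paths $Y$, $z$, and $y_i$ are thus bounded by $L$ and lie within $2\alpha$ of one another, so (\ref{E:uc}) applies to each pair. In particular,
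\[
[M^i]_T=\int_0^T(\sigma^Y-\sigma^{y_i})^2\,ds\le T\kappa^2.
\]
Since the outcome is outside $F_{\eps}$, this gives $\sqrt{\eps}\|M^i\|\le\delta$. Estimating the five terms of (\ref{E:split}) in order, and using (\ref{E:basic}) for the second, we get
\[
\|X^{(\eps)}-x_0-\Gamma(h)\|\le T\kappa+r\sqrt{T}\kappa+\alpha+\delta+\delta\le4\delta.
\]
Hence the outcome is not in $E_{\eps}$.
\end{proof}

\subsection{The Upper and Lower Bounds}\label{SS:bounds}
The level sets of $\widehat{Q}_T$ are compact by Lemma \ref{L:compact}, so only (\ref{E:upper}) and (\ref{E:lower}) are left to prove.

\begin{proof}[Proof of (\ref{E:upper})]
We may assume that $\mathcal{A}\ne\emptyset$ and $\inf_{\bar{\mathcal{A}}}\widehat{Q}_T>0$. Take any $r>0$ with $r^2/2<\inf_{\bar{\mathcal{A}}}\widehat{Q}_T$. By (\ref{E:Q2}), the compact set $\Gamma(D_r)$ is disjoint from the closed set $\bar{\mathcal{A}}$. The distance between them therefore exceeds $4\delta$ for some $\delta>0$. Apply Proposition \ref{P:key} with these $r$ and $\delta$, and with $h_0=0$. Then
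\[
\PP(X^{(\eps)}-x_0\in\mathcal{A})\le\PP(\sqrt{\eps}\xi\notin D_r)+\PP(E_{\eps}).
\]
For $0<\lambda<1$, we have $\EE\exp(\lambda\|\xi\|_H^2/2)=(1-\lambda)^{-n/2}$, so Markov's inequality gives
\[
\PP(\sqrt{\eps}\xi\notin D_r)\le(1-\lambda)^{-n/2}e^{-\lambda r^2/(2\eps)}.
\]
Hence the left-hand side of (\ref{E:upper}) is at most $\max(-\lambda r^2/2,-2r^2)=-\lambda r^2/2$. Let $\lambda\uparrow1$, and then let $r^2/2\uparrow\inf_{\bar{\mathcal{A}}}\widehat{Q}_T$, which may be infinite.
\end{proof}

\begin{proof}[Proof of (\ref{E:lower})]
By (\ref{E:Q2}), it suffices to show that the left-hand side of (\ref{E:lower}) is at least $-\frac12\|h_0\|_H^2$ whenever $\Gamma(h_0)\in\mathcal{A}^{\circ}$. Choose $\delta>0$ so that $\mathcal{A}$ contains the closed ball of radius $5\delta$ about $\Gamma(h_0)$. Apply Proposition \ref{P:key} with these $h_0$ and $\delta$, and with $r=\|h_0\|_H+1$.

By the continuity of $\Gamma$, for every sufficiently small $\gamma\in(0,1)$, the inequality $\|h-h_0\|_H\le\gamma$ implies that $h\in D_r$ and $\|\Gamma(h)-\Gamma(h_0)\|\le\delta$. Consequently,
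\[
\PP(X^{(\eps)}-x_0\in\mathcal{A})\ge\PP(\|\sqrt{\eps}\xi-h_0\|_H\le\gamma)-\PP(E_{\eps}).
\]
The vector $\sqrt{\eps}\xi$ has density $(2\pi\eps)^{-n/2}\exp(-\|h\|_H^2/(2\eps))$ on $V$, and $h_0\in V$. The first probability on the right is therefore at least
\[
c\,\exp\left(-\frac{(\|h_0\|_H+\gamma)^2}{2\eps}\right),
\]
where $c>0$ does not depend on $\eps\in(0,1]$. Since $\frac12(\|h_0\|_H+\gamma)^2<2r^2$, the term $\PP(E_{\eps})$ is less than half of this quantity for small $\eps$. So the left-hand side of (\ref{E:lower}) is at least $-\frac12(\|h_0\|_H+\gamma)^2$. Letting $\gamma\downarrow0$ proves (\ref{E:lower}), and with it Theorem \ref{T:main}.
\end{proof}

\end{document}
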